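\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Kitt}{Kitt}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\V}{V}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ff}{\mathbf{f}}
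\newcommand{\ba}{\mathbf{a}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Residual intersections by a change of basis]{Set-theoretically perfect residual intersections by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hassanzadeh's theorem that two classes of residual intersections, in rings satisfying S$_s$, are set-theoretically perfect. One explicit complex of Koszul cycles serves for both classes. Its length and its exactness are read off from a change of basis in an exterior algebra. No spectral sequences or results on approximation complexes are needed, and the hypotheses on proper sequences and on the residue field drop out.
\end{abstract}

\maketitle

\section{Introduction}

Artin and Nagata \cite{AN} began the algebraic study of residual intersections. These are the proper ideals $J=\fa:I$ for which $\fa\subseteq I$ has $s$ generators and $\Ht(J)\geq s$. Links are the first examples. Since the work of Huneke \cite{Hu} and Huneke--Ulrich \cite{HU}, much of the subject has been concerned with conditions under which $R/J$ is Cohen--Macaulay.

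Hassanzadeh \cite{H2} discovered that a set-theoretic form of this property holds even over rings that are not Cohen--Macaulay. In his terminology, $J$ admits a \emph{free approach} if some ideal $\tau\subseteq J$ with the same radical is such that $R/\tau$ has a finite free resolution of length $\Ht(J)$. Our purpose is to give a simpler proof of his main theorem, in the following form. We write $\mu$ for the minimal number of generators and $Z_i(\ff)$ for the Koszul cycles of $\ff=(f_1,\ldots,f_r)$.

\begin{Theorem}\label{main}
Let $R$ be a Noetherian ring satisfying Serre's condition {\rm S}$_s$. Let $\fa=(a_1,\ldots,a_s)\subseteq I=(f_1,\ldots,f_r)$, and suppose that $J=\fa:I$ is a proper ideal with $\Ht(J)\geq s$. Then $\Ht(J)=s$ and $J$ admits a free approach in each of the following cases.
\begin{itemize}
\item[(a)] $s\geq r$, and $\mu(I_\fp)=r$ for every prime $\fp\supseteq I$ with $\Ht(\fp)\geq s-1$.
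\item[(b)] $R$ is local, $I$ contains a regular element, and $\pdim Z_i(\ff)\leq r-i-1$ for $1\leq i\leq r-1$.
\end{itemize}
\end{Theorem}

This is \cite[Theorem 1.2]{H2} with three hypotheses removed. In (a), $I$ need not contain a regular element. In (b), $I$ need not be generated by a proper sequence, and the residue field may be finite.

The proof in \cite{H2}, the only one we know of, builds a different complex of $R[t_1,\ldots,t_r]$-modules for each case and passes to local cohomology. The ideal $\tau$ is the image of a transgression in a \v Cech spectral sequence, and its properties are extracted from that spectral sequence. Case (b) also needs the acyclicity of the approximation complex of a proper sequence, the regularity and the Betti numbers of the symmetric algebra, and the argument of \cite[Theorem 2.11]{H1}.

We work instead with the Koszul cycles $Z$ of the concatenated sequence $\ff,\ba$. Since the $a_j$ are redundant generators of $I$, a change of basis shows that $Z$ is a sum of copies of $Z(\ff)$. This bounds the length of our complex. Wherever $\fa=I$, the $f_i$ are redundant, and the same change of basis shows that $Z$ is a sum of copies of $Z(\ba)$. This makes the complex exact there. Case (b) follows at once, and the complex for (a) is a specialization of the one for (b). Besides textbook facts we use only the acyclicity lemma and, solely for the equality $\Ht(J)=s$, the new intersection theorem. Both are also used in \cite{H2}.

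The proof occupies Sections \ref{S2} and \ref{S3}. Section \ref{S4} treats a degenerate non-local instance of (a) that is not addressed in \cite{H2}. It is needed only when $I$ lies in a maximal ideal of height at most $s-2$, and then only to make the resolution free rather than projective.

The objects we use have a history. The complex $C_\bullet$ of Section \ref{S3} is an explicit form, on the pattern of Eagon--Northcott \cite{EN1}, of the residual approximation complex. That complex was introduced in \cite{H1}, following Chardin--Ulrich \cite{CU}, and developed in \cite{HN,CNT}. The plan of proving exactness where $\fa=I$ and then applying the acyclicity lemma is also that of \cite{H1}. Bou\c ca and Hassanzadeh \cite{BoH} computed the transgression as a composite of contractions, and our ideal $\kappa$ is their $\Kitt(\fa,I)$. The ideal we use in case (a) is the one identified in \cite[Theorem 4.2]{H2}. Its generic version was studied in \cite{HU} and resolved in \cite{BKM}, and specializing a generic complex is the method of \cite{EN2}. We assume none of these results. Our contribution is the direct construction and verification inside the Koszul complex of $\ff,\ba$, the reduction of both cases to it, and the treatment of the degenerate case.

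\section{Free approach and $s$-complexes}\label{S2}

All rings are commutative and Noetherian. Free resolutions consist of finitely generated modules.

\subsection{free approach}

\begin{Definition}[{\cite[Definition 2.1]{H2}}]
Let $J$ be an ideal of height $s$. A \textbf{free approach} to $J$ is a free resolution $0\to F_s\to\cdots\to F_1\to F_0=R$ of $R/\tau$, for some ideal $\tau\subseteq J$ with $\sqrt\tau=\sqrt J$.
\end{Definition}

We need two standard results about a complex $F_\bullet:0\to F_s\to\cdots\to F_0\to0$ of finite free modules over a local ring $A$.
\begin{itemize}
\item \emph{Acyclicity lemma} (\cite{PS}, \cite[1.4.24]{BH}). If $\depth A\geq s$ and $H_i(F_\bullet)$ has finite length for all $i>0$, then $H_i(F_\bullet)=0$ for all $i>0$.
\item \emph{New intersection theorem} (\cite{Ro}). If $F_\bullet$ is not exact and all its homology has finite length, then $\dim A\leq s$.
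\end{itemize}

\subsection{$s$-complexes}
It is convenient to postpone acyclicity, because the following weaker notion survives specialization.

\begin{Definition}
An \textbf{$s$-complex} for an ideal $\tau$ is a complex $0\to F_s\to\cdots\to F_0\to0$ of finite free $R$-modules such that $F_0=R$, $H_0(F_\bullet)=R/\tau$, and $(F_\bullet)_\fp$ is exact for every prime $\fp\not\supseteq\tau$.
\end{Definition}

\begin{Proposition}\label{criterion}
Let $R$ satisfy {\rm S}$_s$, let $J$ be a proper ideal with $\Ht(J)\geq s$, and let $\tau\subseteq J$ have the same radical as $J$. If $F_\bullet$ is an $s$-complex for $\tau$, then $\Ht(J)=s$ and $F_\bullet$ is a free approach to $J$.
\end{Proposition}

\begin{proof}
Suppose that $\bigoplus_{i>0}H_i(F_\bullet)\neq0$, and let $\fp$ be minimal in its support. Then $\fp\supseteq J$, so $\depth R_\fp\geq s$ by S$_s$. This contradicts the acyclicity lemma over $R_\fp$. Hence $F_\bullet$ resolves $R/\tau$. The new intersection theorem, applied at a minimal prime of $J$, gives $\Ht(J)\leq s$.
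\end{proof}

We will obtain $s$-complexes by the usual iteration of mapping cones.

\begin{Lemma}\label{cones}
Let $C_\bullet:0\to C_s\to\cdots\to C_0\to0$ be a complex in which each $C_i$ has a free resolution of length at most $s-i$. Then there is a quasi-isomorphism $F_\bullet\to C_\bullet$ with $F_\bullet$ a complex of finite free modules in degrees $0,\ldots,s$. If $C_0=R$, one can take $F_0=R$.
\end{Lemma}

\begin{proof}
The case $s=0$ is trivial. Let $C'_\bullet$ be $C_s\to\cdots\to C_1$, with $C_1$ in degree $0$, and take $F'_\bullet\to C'_\bullet$ by induction. Let $P_\bullet$ be a free resolution of $C_0$ of length at most $s$, with $P_\bullet=R$ if $C_0=R$. The composite $F'_\bullet\to C'_\bullet\to C_0$ lifts to a chain map $F'_\bullet\to P_\bullet$. Its cone $F_\bullet$ maps quasi-isomorphically to the cone of $C'_\bullet\to C_0$, which is $C_\bullet$.
\end{proof}

\section{Residual intersections}\label{S3}

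Let $\ff=(f_1,\ldots,f_r)$, with $r\geq1$, and $\ba=(a_1,\ldots,a_s)$ generate ideals $I\supseteq\fa$. Fix an $r\times s$ matrix $\Phi=(c_{ij})$ with $\ba=\ff\Phi$, and put $J=\fa:I$. For now we make no assumption on the height of $J$.

We write $R\langle\cdots\rangle$ for an exterior algebra. Let
\[
K=R\langle e_1,\ldots,e_r,e'_1,\ldots,e'_s\rangle,\qquad \partial e_i=f_i,\quad \partial e'_j=a_j,
\]
be the Koszul complex of $\ff,\ba$, and let $Z=\bigoplus Z_n$ be its algebra of cycles. The Koszul complexes $K(\ff)$ and $K(\ba)$ are subalgebras of $K$, with cycles $Z(\ff)$ and $Z(\ba)$. The following change of basis is well known; compare \cite[1.6.21]{BH}.

\begin{Lemma}\label{basis}
\leavevmode
\begin{itemize}
\item[(i)] Put $v_j=e'_j-\sum_ic_{ij}e_i$. Then $Z=R\langle v_1,\ldots,v_s\rangle\otimes Z(\ff)$.
\item[(ii)] Suppose that $\fa=I$. Write $f_i=\sum_jb_{ji}a_j$ and put $u_i=e_i-\sum_jb_{ji}e'_j$. Then $Z=R\langle u_1,\ldots,u_r\rangle\otimes Z(\ba)$.
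\end{itemize}
\end{Lemma}

\begin{proof}
The $v_j$ and the $e_i$ form a basis of $K_1$, so $K=R\langle v_1,\ldots,v_s\rangle\otimes K(\ff)$. Since $\partial v_j=0$, this is a direct sum of shifted copies of the complex $K(\ff)$, one for each monomial in the $v_j$. Taking cycles gives (i). For (ii), exchange the roles of $\ff$ and $\ba$.
\end{proof}

For $1\leq k\leq r$, let $\iota_k$ be the contraction on $K$ with $\iota_k(e_i)=\delta_{ki}$ and $\iota_k(e'_j)=0$. Contractions with linear forms square to zero and anticommute, and $\partial$ is such a contraction. Hence $\iota_k(Z)\subseteq Z$, and the operator $\varepsilon=\iota_r\cdots\iota_1$ satisfies $\varepsilon\iota_k=0$ and $\varepsilon\partial=\pm\partial\varepsilon$. On $K_r$, the operator $\varepsilon$ takes the coefficient of $e_1\cdots e_r$.

Let $S=R[t_1,\ldots,t_r]$ and $D_n=\Hom_R(S_n,R)$. Multiplication by $t_k$ dualizes to a map $t_k:D_n\to D_{n-1}$, and these maps commute. With $d=\sum_k\iota_k\otimes t_k$, we therefore have a complex
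\[
C_\bullet:\quad\cdots\lra Z_{r+2}\otimes D_2\xrightarrow{\ d\ }Z_{r+1}\otimes D_1\xrightarrow{\ d\ }Z_r\xrightarrow{\ \varepsilon\ }R\lra0,
\]
in which $C_0=R$ and $C_{n+1}=Z_{r+n}\otimes D_n$. Put $\kappa=\varepsilon(Z_r)$, so that $H_0(C_\bullet)=R/\kappa$.

\begin{Proposition}\label{exact}
We have $\kappa\subseteq J$, and $(C_\bullet)_\fp$ is exact for every prime $\fp\not\supseteq J$. In particular $\sqrt\kappa=\sqrt J$.
\end{Proposition}

\begin{proof}
Setting the $e'_j$ equal to zero and reducing modulo $\fa$ is a chain map $K\to K(\ff)\otimes R/\fa$. It sends $z\in Z_r$ to $\varepsilon(z)e_1\cdots e_r$, which is therefore a cycle. This says that $\varepsilon(z)f_i\in\fa$ for all $i$. Thus $\kappa\subseteq J$.

The construction commutes with localization, so it remains to prove that $C_\bullet$ is exact when $\fa=I$. By Lemma \ref{basis}(ii), $Z=\Lambda\otimes Z(\ba)$ with $\Lambda=R\langle u_1,\ldots,u_r\rangle$. Since $\iota_k(u_i)=\delta_{ki}$ and $\iota_k$ kills $Z(\ba)$, the contractions act on the factor $\Lambda$ alone. Consequently the complex $\cdots\to C_2\to C_1$ is the direct sum, over $m\geq0$, of the complexes $E^m\otimes Z_m(\ba)$, where
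\[
E^m:\quad0\lra\Lambda_r\otimes D_m\xrightarrow{\ d\ }\Lambda_{r-1}\otimes D_{m-1}\xrightarrow{\ d\ }\cdots\xrightarrow{\ d\ }\Lambda_{r-m}\otimes D_0\lra0 .
\]
Under the perfect pairings $\Lambda_{r-j}\times\Lambda_j\to\Lambda_r\cong R$, each $\iota_k$ is its own adjoint up to a sign depending only on $j$. Thus $E^m$ is the $R$-dual of
\[
0\lra\Lambda_m\otimes S_0\lra\cdots\lra\Lambda_1\otimes S_{m-1}\lra\Lambda_0\otimes S_m\lra0,
\]
the degree $m$ strand of the Koszul complex of the variables $t_1,\ldots,t_r$. For $m>0$ this strand is split exact, and hence so is $E^m\otimes Z_m(\ba)$. The remaining summand is $E^0=Ru_1\cdots u_r$. The map $\varepsilon$ sends it isomorphically onto $R$ and kills the other summands of $C_1$. So $C_\bullet$ is exact.
\end{proof}

\subsection{residual intersections of ideals with sliding depth}
Over a regular local ring, the bounds in (b) express the sliding depth condition; see \cite[Section 3.2]{H2}. They are just what Lemma \ref{cones} requires.

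\begin{Proposition}\label{length}
Suppose that $Z_r(\ff)=0$ and that $Z_j(\ff)$ has a free resolution of length at most $r-j-1$ for $1\leq j\leq r-1$. Then $\kappa$ has an $s$-complex.
\end{Proposition}

\begin{proof}
The bound also holds for $Z_0(\ff)=R$. Let $i\geq1$. By Lemma \ref{basis}(i), $C_i=Z_{r+i-1}\otimes D_{i-1}$ is a finite direct sum of modules $Z_j(\ff)$ with $j\geq r+i-1-s$, that is, with $r-j-1\leq s-i$. Hence $C_i=0$ for $i>s$, and $C_i$ has a free resolution of length at most $s-i$ for $i\leq s$. Lemma \ref{cones} gives a free complex, and it is an $s$-complex for $\kappa$ by Proposition \ref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We have $Z_r(\ff)\cong0:I=0$, and finite projective modules over a local ring are free. So $\kappa$ has an $s$-complex by Proposition \ref{length}. Apply Propositions \ref{exact} and \ref{criterion} with $\tau=\kappa$.
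\end{proof}

\subsection{residual intersections of $r$-minimally generated ideals}
For any row $\ff$ of length $r$ and any $r\times s$ matrix $\Phi$ over $R$, put
\[
\tau(\ff,\Phi)=(\ff\Phi)+I_r(\Phi),
\]
where $(\ff\Phi)$ is the ideal of entries of $\ff\Phi$ and $I_r(\Phi)$ is the ideal of $r\times r$ minors.

\begin{Proposition}\label{special}
Every ideal $\tau(\ff,\Phi)$ has an $s$-complex.
\end{Proposition}

\begin{proof}
Make the construction above over $A=R[y_1,\ldots,y_r]$, with the rows $\by=(y_1,\ldots,y_r)$ and $\by\Phi$ in place of $\ff$ and $\ba$. The complex $K(\by)$ is acyclic, so $Z_r(\by)=0$, and for $1\leq j\leq r-1$ a truncation of $K(\by)$ is a free resolution of $Z_j(\by)$ of length $r-j-1$. By Proposition \ref{length}, the ideal $\kappa\subseteq A$ has an $s$-complex $G_\bullet$.

All cycles of positive degree in $K(\by)$ are boundaries. By Lemma \ref{basis}(i), $Z_r$ is therefore generated by $\partial K_{r+1}$ and the products $v_{j_1}\cdots v_{j_r}$. Up to sign, $\varepsilon$ sends these products to the $r\times r$ minors of $\Phi$. Moreover
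\[
\textstyle\varepsilon\partial K_{r+1}=\partial\varepsilon K_{r+1}=\partial\bigl(\sum_jAe'_j\bigr)=(\by\Phi).
\]
Hence $\kappa=\tau(\by,\Phi)$.

Map $A$ to $R$ by $y_i\mapsto f_i$, and put $F_\bullet=G_\bullet\otimes_AR$. Then $H_0(F_\bullet)=R/\tau(\ff,\Phi)$. If a prime $\fp$ does not contain $\tau(\ff,\Phi)$, its preimage $\fq\subseteq A$ does not contain $\kappa$. So $(G_\bullet)_\fq$ is a bounded exact complex of free modules. It is therefore split, and $(F_\bullet)_\fp=(G_\bullet)_\fq\otimes_{A_\fq}R_\fp$ is exact.
\end{proof}

\begin{Lemma}\label{radical}
Assume the hypotheses of Theorem \ref{main}(a). Put $\tau=\tau(\ff,\Phi)$ and $W=\V(\tau)\setminus\V(J)$. Then $\tau\subseteq J$, and $W$ is a closed subset of $\V(I)$ consisting of primes of height at most $s-2$.
\end{Lemma}

\begin{proof}
Cramer's rule gives $\tau\subseteq J$. Let $\fp\in W$. Then $I_\fp=\fa_\fp\subseteq\fp R_\fp$, and $\Phi$ has rank less than $r$ modulo $\fp$. Hence $\mu(I_\fp)<r$, and (a) forces $\Ht(\fp)\leq s-2$.

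Let $\fq\supsetneq\fp$ be a prime with no prime strictly between the two. Take a maximal regular sequence in $\fp R_\fq$; its length $g$ is at most $\Ht(\fp)$. The quotient of $R_\fq$ by this sequence has an associated prime containing $\fp R_\fq$, so its depth is at most $\dim R_\fq/\fp R_\fq=1$ \cite[1.2.13]{BH}. Thus $\depth R_\fq\leq g+1\leq s-1$. By S$_s$ we get $\Ht(\fq)\leq s-1$, so $\fq\not\supseteq J$ and $\fq\in W$. Going up saturated chains, we find $\V(\fp)\subseteq W$. Therefore $W$ is the union of the sets $\V(\fp)$ for the minimal primes $\fp$ of $\tau$ that do not contain $J$, and it is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $W=\emptyset$, then $\sqrt\tau=\sqrt J$, and Propositions \ref{special} and \ref{criterion} finish the proof. By Lemma \ref{radical}, this is the case unless $I$ lies in a maximal ideal of height at most $s-2$. In particular it is the case when $R$ is local.

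If $W\neq\emptyset$, Proposition \ref{remove} below provides an ideal $\tau(\ff',\Phi')\subseteq J$ with the same radical as $J$, and the same two propositions apply to it.
\end{proof}

\begin{Remark}
Section \ref{S4} is not needed for the conclusion as worded in \cite[Theorem 1.2]{H2}, which asks for finite projective dimension. Indeed, Lemma \ref{radical} gives $R/\tau=R/\tau_1\times R/\tau_2$ with $\V(\tau_1)=\V(J)$ and $\V(\tau_2)=W$. At every prime containing $J$, the ideal $\tau_1$ agrees with $\tau$. So $\tau_1\subseteq J$, and $\pdim R/\tau_1\leq s$ by the local case.
\end{Remark}

\section{The extra components of $\tau$}\label{S4}

The set $W$ can be nonempty.

\begin{Example}
Let $k$ be a field, $R=k[x,y,z]\times k[w]$ and $r=s=3$. Take
\[
\ff=\bigl((x,w),(y,0),(z,0)\bigr),\qquad\Phi=\diag\bigl((x,1),(1,0),(1,0)\bigr).
\]
Then $J=(x,y,z)\times k[w]$ has height $3$ and (a) holds, but $\tau(\ff,\Phi)=(x,y,z)\times(w)$. The proof of \cite[Proposition 3.6]{H2} does not detect such a component, because it bounds $\Ht(\tau)$ by testing only primes of height $\Ht(J)-1$.
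\end{Example}

We remove $W$ by moving $\ff$ and $\Phi$, in the spirit of the subtraction principles of \cite{BS}. The only tool is a standard prime avoidance argument; compare \cite[Lemma 2.3]{AN} and \cite{EE}.

\begin{Lemma}\label{avoid}
Let $\fb$ be an ideal, $U=\Spec R\setminus\V(\fb)$, and $M$ a finite $R$-module. Suppose that, for all $\fp\in U$, the elements $x_1,\ldots,x_n\in M$ generate $M_\fp$ and $\mu(M_\fp)\leq\Ht(\fp)+1$. Then there are $x'_j\in x_j+\sum_{k>j}\fb x_k$ such that, for each $j$, the elements $x'_1,\ldots,x'_j$ generate $M_\fp$ for all $\fp\in U$ of height less than $j$.
\end{Lemma}

\begin{proof}
We arrange inductively that $M_j=M/(x'_1,\ldots,x'_j)$ satisfies
\[
\mu((M_j)_\fp)\leq\max\{0,\Ht(\fp)+1-j\}\quad\text{for all }\fp\in U.
\]
This holds for $j=0$. Assume it for some $j<n$. A prime $\fp\in U$ at which equality holds with a value $m>0$ is minimal in the closed set $\{\fq:\mu((M_j)_\fq)\geq m\}$. So there are only finitely many such primes. List them as $\fp_1,\ldots,\fp_h$ by non-increasing height. It suffices to choose $x'_{j+1}$ nonzero in each fibre $M_j\otimes k(\fp_l)$.

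Start with $x=x_{j+1}$ and treat the primes in order. If $x$ vanishes in the fibre at $\fp_l$, then some $x_k$ with $k>j+1$ does not. In that case replace $x$ by $x+\lambda x_k$ with $\lambda\in\fb\fp_1\cdots\fp_{l-1}\setminus\fp_l$. This does not change the images of $x$ in the earlier fibres. The final $x$ is $x'_{j+1}$.
\end{proof}

\begin{Proposition}\label{remove}
Let $s\geq r$ and $\Ht(J)\geq s$. Suppose that $\tau(\ff,\Phi)\subseteq J$ and $\V(\tau(\ff,\Phi))=\V(J)\cup\V(\fw)$, where every prime containing the ideal $\fw$ has height at most $s-2$. Then there are $\ff'$ and $\Phi'$, of the same sizes as $\ff$ and $\Phi$, such that $\tau(\ff',\Phi')$ is contained in $J$ and has the same radical.
\end{Proposition}

\begin{proof}
Let $U=\Spec R\setminus\V(J\fw)$. Apply Lemma \ref{avoid} to the module $R$, the elements $f_1,\ldots,f_r,1$ and the ideal $I_r(\Phi)$. We obtain $\ff'\equiv\ff$ modulo $I_r(\Phi)$, so that $\tau(\ff',\Phi)=\tau(\ff,\Phi)$. A prime of $U$ containing $\ff'$ cannot contain $I_r(\Phi)$, so it has height at least $r$.

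Let $M$ be the quotient of $R^r$ by the Koszul relations $f'_ie_j-f'_je_i$. Its fibre at $\fp$ is $k(\fp)^r$ if $\fp\supseteq(\ff')$, and otherwise is identified with $k(\fp)$ by $\ff'$. This has two consequences. First, $\mu(M_\fp)\leq\Ht(\fp)+1$ on $U$. Second, the columns of an $r\times s$ matrix $\Psi$ generate $M_\fp$ if and only if $\fp\not\supseteq\tau(\ff',\Psi)$. Call $\Psi$ \emph{good} if $\tau(\ff',\Psi)\subseteq J$ and its columns generate $M_\fp$ for all $\fp\in U$. The matrix $\Phi$ is good.

We claim that one column of a good matrix can be given any value $v\in R^r$ modulo $\fw$, while the other columns stay the same modulo $\fw$ and the matrix stays good. By symmetry, consider the last column. Apply Lemma \ref{avoid} with $\fb=J\fw$. After invertible column operations that are trivial modulo $\fw$, the columns $x_1,\ldots,x_s$ are such that $N=M/(x_1,\ldots,x_{s-1})$ vanishes at all primes of $U$ of height at most $s-2$. Let $\fc$ be the intersection of the minimal primes of $N$ that lie in $U$, with $\fc=R$ if there are none. Every prime containing $J\fc$ has height at least $s-1$, so $J\fc+\fw=R$. Choose $\theta\in J\fc$ with $\theta\equiv1$ modulo $\fw$, and replace $x_s$ by $x_s+\theta(v-x_s)$. This does not change the matrix modulo $J$, nor modulo any $\fp\in U$ with $N_\fp\neq0$. At the other primes of $U$, the first $s-1$ columns already generate $M_\fp$. So the new matrix is good, and the claim follows.

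Applying the claim $r$ times, we reach a good matrix $\Phi'$ whose first $r$ columns form the identity matrix modulo $\fw$. Then $\tau(\ff',\Phi')\subseteq J$, and this ideal lies in no prime of $U\cup\V(\fw)$. Hence it has the same radical as $J$.
\end{proof}

\end{document}
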